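\documentclass[12pt]{amsart}

\usepackage{amsmath}
\usepackage{amssymb}

\newtheorem{theorem}{\bf Theorem}[section]
\newtheorem{proposition}[theorem]{\bf Proposition}
\newtheorem{lemma}[theorem]{\bf Lemma}

\def\bZ{\mathbb{Z}}
\def\bQ{\mathbb{Q}}
\def\bC{\mathbb{C}}
\def\bA{\mathbb{A}}
\def\bH{\mathbb{H}}
\def\Fl{{\mathcal F\ell}}
\def\W{{\mathcal W}}
\def\Wa{W_{\rm aff}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\I{{\mathcal I}}
\def\cO{{\mathcal O}}
\def\p{\partial}
\def\e{\varepsilon}
\def\Sym{\operatorname{Sym}}
\def\Fun{\operatorname{Fun}}

\title[Integral quantum deformations for flag manifolds]
{Integral quantum deformations of the cohomology of finite and affine flag manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be a simple, simply connected complex Lie group of rank $r$. We show that $H^*(G/B;\bZ)\otimes\bZ[q_0,\ldots,q_r]$ carries exactly one product which satisfies the quadratic relation of the periodic Toda lattice and a divisor condition. It follows that the affine quantum product of Mare and Mihalcea has integer structure constants in every Lie type. If the divisor condition is weakened to flatness of the Dubrovin connection, the solutions form one free orbit of an explicit group. We also prove that the integral cohomology of the affine flag manifold has a quantum product modulo the monomial $q^c$ of the imaginary coroot, and that the divisor axiom and the quadratic relation cannot hold unless $q^c$ is set to zero.
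\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a simple, simply connected complex Lie group of rank $r$, with Borel subgroup $B$, Weyl group $W$ and highest root $\theta$. The cohomology\footnote{Coefficients are integers when none are displayed. A class in $H^{2k}$ is said to have degree $k$.} of the flag manifold $G/B$ has the Schubert basis $\{\sigma_w \mid w\in W\}$, and we write $\sigma_1,\ldots,\sigma_r$ for the Schubert divisors. In the same way, the cohomology of the affine flag manifold $\Fl$ of $G$ has a basis $\{\e_w\mid w\in \Wa\}$, with divisors $\e_0,\ldots,\e_r$.

The relations in the quantum cohomology of $G/B$ come from the open Toda lattice, by the work of Givental and Kim \cite{Gi-Ki}, \cite{Ki}. Guest and Otofuji \cite{Gu-Ot} and Mare \cite{Ma1} found that the periodic Toda lattice would play this role for $\Fl$, assuming that $\Fl$ has a quantum product. For the manifold $F_n$ of flags in $\bC^n$, Mare \cite{Ma3} constructed a periodic deformation of $H^*(F_n)$ over $\bZ[q_1,\ldots,q_n]/(q_1\cdots q_n)$ and characterized it by seven conditions. Later, Mare and Mihalcea \cite{Ma-Mi} constructed such a deformation of $H^*(G/B;\bQ)$ for every $G$, over the whole ring $\bQ[q_0,\ldots,q_r]$. They need rational coefficients because they generate the cohomology by divisors. We take up three questions which remain after these works. Is the deformation defined over $\bZ$? Do the seven conditions still determine it? Does $\Fl$ itself have a quantum product?

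We need some notation. Let $\alpha_0^\vee,\ldots,\alpha_r^\vee$ be the simple affine coroots. We identify $d=(d_0,\ldots,d_r)$ with $\sum d_i\alpha_i^\vee$ and put $|d|=\sum d_i$, $q^d=q_0^{d_0}\cdots q_r^{d_r}$. Write $\theta^\vee=\sum_{i\geq 1}m_i\alpha_i^\vee$ and $m_0=1$. Then $c=(m_0,\ldots,m_r)$ is the imaginary coroot and $h^\vee=|c|$ is the dual Coxeter number. Let $(\ |\ )$ be the invariant form for which $(\theta|\theta)=2$, and put $b_{ij}=(\alpha_i^\vee|\alpha_j^\vee)$ for $0\le i,j\le r$. This matrix is positive semidefinite, with kernel spanned by $c$. Throughout the paper $J$ is a proper monomial ideal of $\bZ[q_0,\ldots,q_r]$, possibly zero, and
$$K:=\bZ[q_0,\ldots,q_r]/J,\qquad \deg q_i=2.$$
We denote by $(\ )_d$ the coefficient of $q^d$, taken to be zero if $q^d\in J$. Our main result is the following.

\begin{theorem}\label{main}
For every $G$ and every $J$ there is one and only one product $\star$ on $H^*(G/B)\otimes K$ such that:
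\begin{itemize}
\item[(i)] it is bilinear over $K$;
\item[(ii)] $\deg(a\star b)=\deg a+\deg b$ for homogeneous $a,b$;
\item[(iii)] its reduction modulo $(q_0,\ldots,q_r)$ is the cup product;
\item[(iv)] $a\star b=b\star a$;
\item[(v)] $(a\star b)\star b'=a\star(b\star b')$;
\item[(vi)] $\sum_{i,j=1}^r b_{ij}\,\sigma_i\star\sigma_j=\sum_{i=0}^r b_{ii}\,q_i$;
\item[(vii)] for all $a\in H^*(G/B)$, all $d$ and all $1\le i,j\le r$,
$$(d_i-m_id_0)(\sigma_j\star a)_d=(d_j-m_jd_0)(\sigma_i\star a)_d;$$
\item[(viii)] $(\sigma_i\star a)_{kc}=0$ for all $a\in H^*(G/B)$, $1\le i\le r$ and $k\geq 1$.
\end{itemize}
For $J=0$ it becomes the product of Mare and Mihalcea after tensoring with $\bQ$. In particular, the structure constants of their product in the Schubert basis are integers.
\end{theorem}

Condition (viii) is empty if $q^c\in J$. The main theorem of \cite{Ma3} is the case $G=SL_n(\bC)$, $J=(q^c)$, with our $q_0$ called $q_n$.

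We can also describe what happens when (viii) is dropped. Let $\Gamma$ be the group of automorphisms of $H^*(G/B)\otimes K$ of the form
$$g=1+q^cg_1+q^{2c}g_2+\cdots,$$
where $g_k$ is an additive endomorphism of $H^*(G/B)$ which lowers degrees by $2kh^\vee$. For $g\in\Gamma$ put
$$a\star_g b:=g^{-1}(ga\star gb).$$
Let $(\ ,\ )$ be the $K$-bilinear extension of the Poincar\'e pairing.

\begin{theorem}\label{class}
(a) The map $g\mapsto\star_g$ is a bijection from $\Gamma$ onto the set of products on $H^*(G/B)\otimes K$ which satisfy (i)--(vii).

(b) Conditions (i)--(vii) determine the product if and only if $q^c\in J$ or $G$ has type $A_1$, $A_2$, $A_3$, $B_2$, $B_3$ or $G_2$.

(c) The product $\star_g$ has the Frobenius property $(a\star_g b,b')=(a,b\star_g b')$ if and only if $g$ preserves $(\ ,\ )$. Outside the cases listed in (b), some $\star_g$ fails to have it.
\end{theorem}

Our last result concerns $\Fl$. A product on $H^*(\Fl)\otimes K$ will be called a {\it quantum product} if it satisfies (i)--(v) together with
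\begin{itemize}
\item[(vi$'$)] $\sum_{i,j=0}^r b_{ij}\,\e_i\star\e_j=\sum_{i=0}^r b_{ii}\,q_i$;
\item[(vii$'$)] $d_i(\e_j\star a)_d=d_j(\e_i\star a)_d$ for all $a\in H^*(\Fl)$, all $d$ and all $0\le i,j\le r$.
\end{itemize}
Condition (vii$'$) is the divisor axiom. Condition (vi$'$) follows from the expected formula $\e_i\star\e_j=\e_i\e_j+\delta_{ij}q_i$.

\begin{theorem}\label{affine}
(a) If $q^c\in J$, then $H^*(\Fl)\otimes K$ has a quantum product in which the divisors act by the affine quantum Chevalley operators of \cite{Ma-Mi}.

(b) If $q^c\notin J$, then $H^*(\Fl)\otimes K$ has no quantum product, even with complex coefficients.
\end{theorem}

\noindent{\bf Remarks.}
1. In types $A$ and $C$ the divisors generate $H^*(G/B)$ over $\bZ$, and integrality can be read off from the Chevalley formula of \cite{Ma-Mi}. The other types need a new argument, the hardest point being the prime $2$. The existence half of Theorem \ref{main} rests on the commutation theorem of \cite{Ma-Mi}, recalled as Theorem \ref{MM} below. Building a quantum product out of commuting Chevalley operators is an idea found in \cite{Fo-Ge-Po} and \cite{Ma4}.

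2. For $q_0=0$ the uniqueness is due to Mare \cite{Ma2}. Condition (viii) is taken from \cite[Theorem 1.1 (vii)]{Ma1}. An extension of \cite{Ma3} to some other types, with real coefficients and modulo $q^c$, was proposed in \cite[Remark 3]{Ma3}.

3. In \cite{Ma-Mi} a product modulo $q^c$ is obtained on the subring of $H^*(\Fl;\bQ)$ generated by the divisors, which is a proper subring when $r\ge2$. It is also observed there that the Chevalley operators do not commute exactly, already for $SL_2(\bC)$. Theorem \ref{affine} extends the product to the whole integral cohomology, and shows that no correction of the operators removes the restriction, in any type. We claim neither uniqueness nor an enumerative meaning for the product in (a).

4. The existence of a quantum product on $\Fl$ is assumed in \cite{Gu-Ot} and is posed as an open question in \cite[Remark 2]{Ma3}. The conditions actually listed in \cite[Theorem 1.1]{Ma1} involve only the divisors pulled back from $G/B$. Since $\Fl$ is homotopy equivalent to $G/B\times\Omega G$, they are met by the tensor product of the ring of \cite{Ma-Mi} with the cohomology of $\Omega G$. They were expected, however, to follow from Gromov--Witten invariants with the divisor property for all $r+1$ divisors. Theorem \ref{affine} (b) shows that such invariants cannot give an associative product over the polynomial ring.

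Section \ref{unique} deals with uniqueness. In Section \ref{construct} we construct the products on $G/B$ and on $\Fl$ by a single argument. Theorem \ref{class} is proved in Section \ref{frob} and Theorem \ref{affine} (b) in Section \ref{obstr}. The last section contains two examples.

\section{Uniqueness of the product $\star$}\label{unique}

We will use the following table, in which $N=\dim_\bC G/B$ and $h$ is the Coxeter number. The last row is explained in Section \ref{frob}.
$$
\begin{array}{c|ccccccccc}
 & A_r & B_r & C_r & D_r & E_6 & E_7 & E_8 & F_4 & G_2\\ \hline
N & r(r+1)/2 & r^2 & r^2 & r(r-1) & 36 & 63 & 120 & 24 & 6\\
h & r+1 & 2r & 2r & 2r-2 & 12 & 18 & 30 & 12 & 6\\
2h^\vee & 2r+2 & 4r-2 & 2r+2 & 4r-4 & 24 & 36 & 60 & 18 & 8\\
e & 1 & r & 1 & r & 4 & 9 & 15 & 4 & 3
\end{array}
$$

\begin{lemma}\label{unit}
Consider a product with the properties (i)--(v), on $G/B$ or on $\Fl$, with coefficients in $\bZ$, $\bQ$ or $\bC$. Then $1$ is its unit. Homogeneous classes which generate the cohomology ring also generate the deformed algebra over the ring of parameters.
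\end{lemma}

\begin{proof}
By (ii) and (iii) we have $1\star1=1$, so the operator $1\star$ is idempotent. It preserves degrees and is the identity modulo the $q_i$, hence it is unipotent in each degree. Thus it is the identity. The second assertion follows from (ii) and (iii) by induction on the degree.
\end{proof}

In the rest of this section $H:=H^*(G/B;\bQ)$, and $\Gamma_\bQ$ is defined like $\Gamma$, with rational coefficients. We identify $H^2(G/B;\bQ)$ with the rational span $P_\bQ$ of the weights, so that $\sigma_i$ corresponds to the fundamental weight $\omega_i$. By Borel's theorem, $H$ is the quotient of $\Sym P_\bQ$ by homogeneous invariants $u_1,\ldots,u_r$. Their degrees are at most $h$, and $h<2h^\vee$. An inequality of this kind is also used in \cite{Ma1}.

Given a product $\star$ on $H\otimes K$ with the properties (i)--(vii), let $A_\lambda=\sum_dq^dA^d_\lambda$ be the operator of multiplication by $\lambda\in P_\bQ$. Put $\bar d=\sum_{i\geq1}(d_i-m_id_0)\alpha_i^\vee$. This vanishes only for $d\in\bZ c$, and (vii) reads
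\begin{equation}\label{flat}
\langle\lambda,\bar d\rangle A^d_\mu=\langle\mu,\bar d\rangle A^d_\lambda .
\end{equation}
For $g\in\Gamma_\bQ$, the product $\star_g$ again satisfies (i)--(vii). Indeed, $g$ fixes all classes of degree less than $2h^\vee$, and $2h^\vee\geq4$. Hence (vi) persists, and $A_\lambda$ is replaced by $g^{-1}A_\lambda g$. Equation (\ref{flat}) persists because $\bar d$ does not change when a multiple of $c$ is added to $d$.

\begin{proposition}\label{gauge}
Let $\star$ and $\star'$ be products on $H\otimes K$ which satisfy (i)--(vii). Then $\star'=\star_g$ for a unique $g\in\Gamma_\bQ$. If both satisfy (viii), they are equal.
\end{proposition}

\begin{proof}
Let $k\geq1$ and assume that $A'^{\,d}_\lambda=A^d_\lambda$ for all $\lambda$ whenever $|d|<k$. Fix $d$ with $|d|=k$ and $q^d\notin J$, and put $\Delta_\lambda=A'^{\,d}_\lambda-A^d_\lambda$. We have $\Delta_\lambda(1)=0$ by Lemma \ref{unit}. The $A_\lambda$ commute with each other, and so do the $A'_\lambda$. Comparing the coefficients of $q^d$ in their commutators gives
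\begin{equation}\label{cocycle}
[\lambda,\Delta_\mu]=[\mu,\Delta_\lambda],
\end{equation}
where $\lambda$ and $\mu$ act by the cup product.

\smallskip
\noindent{\it Claim 1.} If $d\notin\bZ c$, then all $\Delta_\lambda$ vanish.

Complete $\beta_1=\bar d$ to a rational orthogonal basis $\beta_1,\ldots,\beta_r$ of the span of the finite coroots, and let $\lambda_1,\ldots,\lambda_r$ be the dual basis. By (\ref{flat}), $\Delta_{\lambda_j}=0$ for $j\geq2$. By (\ref{cocycle}), the operator $\Delta:=\Delta_{\lambda_1}$ commutes with $\lambda_2,\ldots,\lambda_r$. Condition (vi) says that
$$\sum_{j=1}^r(\beta_j|\beta_j)A_{\lambda_j}^2=\sum_{i=0}^rb_{ii}q_i,$$
and the same holds for $A'$. Subtracting and taking the coefficient of $q^d$, we get $\lambda_1\Delta+\Delta\lambda_1=0$. So the kernel of $\Delta$ is stable under every $\lambda_j$. It contains $1$, hence it is all of $H$.

\smallskip
\noindent{\it Claim 2.} If $d=lc$, there is an endomorphism $T$ of $H$, lowering degrees by $2lh^\vee$, such that $\Delta_\lambda=[T,\lambda]$ for all $\lambda$.

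For $f\in\Sym P_\bQ$, let $\Delta(f)$ be the coefficient of $q^d$ in $f(A')-f(A)$, and put $T(f)=\Delta(f)(1)$. The difference $f(A')-f(A)$ has no terms of order less than $k$ in $q$. Therefore
$$T(fu)=f\,T(u)+\Delta(f)([u]),$$
where $[u]$ is the class of $u$ in $H$. We have $[u_i]=0$, and also $T(u_i)=0$, since its degree $\deg u_i-2lh^\vee$ is negative. Thus $T$ descends to $H$. The displayed formula with $f=\lambda$ proves the claim.

\smallskip
In the situation of Claim 2, replace $\star$ by $\star_g$ with $g=1-q^dT$. This adds $q^d[T,\lambda]$ to $A_\lambda$, up to terms of higher order. At most one multiple of $c$ satisfies $|d|=k$, so the two families of operators now agree up to order $k$ inclusive. For degree reasons the process ends after finitely many steps, with $A_\lambda=A'_\lambda$. Then the products agree by Lemma \ref{unit}. If both satisfy (viii), then $\Delta_\lambda=0$ for $d\in\bZ c$ as well, and no replacement is needed.

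Finally, if $\star_g=\star_{g'}$, then $g'g^{-1}$ is an automorphism of $\star$ which fixes the divisors. By Lemma \ref{unit} it is the identity.
\end{proof}

Since $H^*(G/B)\otimes K$ has no torsion, this proves the uniqueness in Theorem \ref{main}.

\section{Construction of the product $\star$}\label{construct}

We will write the product as a bilinear expression in divided difference operators and prove that its coefficients are polynomials over $\bZ$. Such an expression preserves integral cohomology, whether or not the divisors generate it.

Let $\hat V$ be the free abelian group with basis $\Lambda_0,\ldots,\Lambda_r,\alpha_0,\ldots,\alpha_r$. We pair it with the affine coroots by putting $\langle\Lambda_i,\alpha_j^\vee\rangle=\delta_{ij}$ and letting $\langle\alpha_i,\alpha_j^\vee\rangle$ be the Cartan integers. The group $\Wa$ acts faithfully on $\hat V$ by $s_i\lambda=\lambda-\langle\lambda,\alpha_i^\vee\rangle\alpha_i$. We use this lattice, rather than the weight lattice, because every real root is a primitive vector in it. The difference $\lambda-w\lambda$ lies in the root lattice and depends only on the numbers $\langle\lambda,\alpha_i^\vee\rangle$, so it may be computed in the usual realization. In particular (see \cite[\S6.5]{Ka1}), the translation $t_\beta$ by an element $\beta$ of the finite coroot lattice $Q^\vee$ acts by
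\begin{equation}\label{transl}
t_\beta\lambda=\lambda+\langle\lambda,c\rangle\nu(\beta)-\Big(\langle\lambda,\beta\rangle+\tfrac12(\beta|\beta)\langle\lambda,c\rangle\Big)\delta .
\end{equation}
Here $\delta=\alpha_0+\theta$, and $\nu$ is the isometric embedding of $Q^\vee$ in the finite root lattice given by $(\ |\ )$.

Put $\hat V_0=\{\lambda\in\hat V\mid\langle\lambda,c\rangle=0\}$ and $\bar V=\hat V_0/\bZ\delta$. The lattice $\bar V$ has the basis $\omega_i:=\Lambda_i-m_i\Lambda_0$, $\alpha_i$, where $1\le i\le r$. The group $\Wa$ acts on it through a faithful action of $W$, and $\alpha_0$, $s_0$ become $-\theta$, $s_\theta$. We treat two cases together:
$$
\begin{array}{l|cccc}
 & X & \W & V & \D\\ \hline
\text{finite case} & G/B & W & \bar V & \{d\mid d\geq0\}\\
\text{affine case} & \Fl & \Wa & \hat V & \{d\mid d\geq0,\ d\not\geq c\}
\end{array}
$$
For an abelian group $M$, we denote by $M_q$ the group of formal series $\sum_{d\in\D}a_dq^d$ with $a_d\in M$. In products, the monomials $q^d$ with $d\notin\D$ are set to zero.

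Let $S=\Sym_\bZ V$, let $F$ be its field of fractions, and let $S_{(p)}\subset F$ be its localization at the prime ideal $pS$, for a prime number $p$. Primitive vectors of $V$, and in particular the roots, are units of $S_{(p)}$. The twisted group ring $F[\W]$ consists of the finite sums $Y=\sum Y_ww$, with the rule $wf=w(f)w$. It acts on $F$, and by the independence of characters an element which kills $S$ is zero. The {\it support} of $Y$ is the set of all $w$ with $Y_w\ne0$.

We recall some facts from Kostant and Kumar \cite{Ko-Ku}; see also \cite[\S\S11.1, 11.3]{Ku}. Put $\p_i=\alpha_i^{-1}(1-s_i)$ for $0\le i\le r$. For $w\in\W$, let $\p_w$ be the product of the $\p_i$ along a reduced word of $w$ in $\W$. The $\p_w$ form an $F$-basis of $F[\W]$. The support of $\p_w$ lies in $\{v\mid v\le w\}$, and the coefficient of $w$ is $\pm\prod\beta^{-1}$, the product being over the positive roots $\beta$ with $s_\beta w<w$. The nil-Hecke ring $\bA=\bigoplus S\p_w$ is a subring which contains $\W$ and preserves $S$. In the finite case it contains $\p_0$ too, since $\p_0$ is $W$-conjugate to another $\p_j$.

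Let $\Fun(\W,F)$ be the ring of all functions from $\W$ to $F$. The group $\W$ acts on it by $(v\xi)(w)=\xi(wv)$, and $F$ embeds in it equivariantly by $f\mapsto(w\mapsto w(f))$. This makes it an $F[\W]$-module, and the action commutes with multiplication by constant functions. Define $\xi^v:\W\to S$ by $w=\sum_v\xi^v(w)\p_v$. Let $\bH$ be the span of the $\xi^v$ over the constant functions with values in $S$. Then:
\begin{itemize}
\item $\bH$ is a graded subring with basis $\{\xi^v\}$, where $\deg\xi^v=\ell(v)$, and it is stable under $\bA$;
\item the quotient of $\bH$ by the constants of positive degree is the ring $H^*(X)$, and $\xi^v$ maps to the Schubert class of $v$;
\item $\p_w\xi^v=\xi^{vw^{-1}}$ if $\ell(vw^{-1})=\ell(v)-\ell(w)$, and $\p_w\xi^v=0$ otherwise;
\item $V\subset\bH$, and $\omega_i$ maps to $\sigma_i$ in the finite case, while $\Lambda_i$ maps to $\e_i$ in the affine case.
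\end{itemize}
The values of the $\xi^v$ are polynomials in the simple roots, so these facts are not affected by our choice of lattice. The next one is \cite[Theorem 4.6]{Ko-Ku}; we include a proof for our $V$.

\begin{lemma}\label{KK}
If $Y=\sum c_v\p_v\in F[\W]$ maps $S$ into $S_\bQ:=S\otimes\bQ$, then all $c_v$ lie in $S_\bQ$.
\end{lemma}

\begin{proof}
We first note that an element $u\in\W$ for which $1-u$ has rank one on $V$ is the reflection in a root. This is standard for $W$. In the affine case write $u=t_\beta\bar u$. By (\ref{transl}) a nontrivial translation gives rank two, so $\bar u$ is a reflection $s_\gamma$. Applying $u$ to $\Lambda_0$ shows that $\beta$ is proportional to $\gamma^\vee$. Hence $\beta\in\bZ\gamma^\vee$ and $u$ is an affine reflection.

Take $w$ of maximal length with $c_w\neq0$. By induction it is enough to show that $c_w\in S_\bQ$. For $\lambda\in V$ and $v\in\W$, the element $Y\lambda-(v\lambda)Y$ again preserves $S_\bQ$, and its coefficients are $Y_u(u\lambda-v\lambda)$. Apply this operation once for each $v\ne w$ in the support of $Y$, and evaluate the result at $1$. We obtain
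$$Y_w\prod_v(w\lambda_v-v\lambda_v)\in S_\bQ\quad\text{for all choices of }\lambda_v\in V.$$
Let $\pi\in S_\bQ$ be irreducible. The factor indexed by $v$ can be chosen prime to $\pi$, unless the image of $w-v$ spans $\bQ\pi$. In that event $v=s_\beta w$ with $\beta$ proportional to $\pi$. This determines $v$, and $s_\beta w<w$ by the choice of $w$. So $Y_w$ has at most simple poles, and only along roots $\beta$ with $s_\beta w<w$. This says that $c_w\in S_\bQ$.
\end{proof}

Let $\Pi$ be the set of positive real affine roots $\alpha$ with $\ell(s_\alpha)=2|\alpha^\vee|-1$, the length being taken in $\Wa$. The following result of Mare and Mihalcea is our starting point.

\begin{theorem}\label{MM}{\rm (\cite[\S1.1 and Theorem 1.1 (a), (b)]{Ma-Mi})}
The set $\Pi$ is finite. The operators
$$M_i(a)=\e_ia+\sum_{\alpha\in\Pi}\langle\Lambda_i,\alpha^\vee\rangle q^{\alpha^\vee}\p_{s_\alpha}a,\qquad0\le i\le r,$$
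on $H^*(\Fl)\otimes\bZ[q_0,\ldots,q_r]$ commute modulo $q^c$. The operators $M_i-m_iM_0$, $1\le i\le r$, commute exactly.
\end{theorem}

Like every reflection in a Coxeter group, $s_\alpha$ has a palindromic reduced word $s_{i_1}\cdots s_{i_l}\cdots s_{i_1}$ in $\Wa$. In both of our cases we put $D_\alpha=\p_{i_1}\cdots\p_{i_l}\cdots\p_{i_1}\in\bA$ and
\begin{equation}\label{L}
L_\lambda=\lambda+\sum_{\alpha\in\Pi}\langle\lambda,\alpha^\vee\rangle q^{\alpha^\vee}D_\alpha,\qquad\lambda\in V .
\end{equation}
This element is homogeneous of degree $1$, if vectors of $V$ have degree $1$ and elements of $\W$ have degree $0$. Note that $L_\lambda(1)=\lambda$.

\begin{lemma}\label{commute}
The elements $L_\lambda$ commute with each other in $\bA_q$.
\end{lemma}

\begin{proof}
Start with the affine nil-Hecke ring, without truncating in $q$. From $\p_i\mu=(s_i\mu)\p_i+\langle\mu,\alpha_i^\vee\rangle$ we see by induction that $\p_w\mu-(w\mu)\p_w$ is an integer combination of the $\p_v$. Hence $[D_\alpha,\mu]$ equals $-\langle\mu,\alpha^\vee\rangle\alpha D_\alpha$ plus such a combination. The terms $\alpha D_\alpha$ cancel in $[L_\lambda,L_\mu]$, so that
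$$[L_\lambda,L_\mu]=\sum_{d,v}n_{d,v}\,q^d\p_v,\qquad n_{d,v}\in\bZ .$$
The integer $n_{d,v}$ is the coefficient of $q^d\cdot1$ in $[L_\lambda,L_\mu](\e_v)$, and $L_\lambda$ acts on cohomology as $\sum_i\langle\lambda,\alpha_i^\vee\rangle M_i$. By Theorem \ref{MM}, $n_{d,v}=0$ if $d\not\geq c$, which settles the affine case. By the same theorem, all $n_{d,v}$ vanish if $\lambda,\mu\in\hat V_0$. For such $\lambda$, the coefficients of $L_\lambda$ preserve $\Sym\hat V_0$ and its ideal $(\delta)$. On the quotient $\Sym\bar V$ they induce the operators (\ref{L}) of the finite case, which therefore commute.
\end{proof}

The main step is to diagonalize the $L_\lambda$ without dividing by any prime number.

\begin{proposition}\label{diag}
There is an element $U\in F[\W]_q$, homogeneous of degree $0$, such that:
\begin{itemize}
\item[(a)] its constant term in $q$ is $1$, and $U(1)=1$;
\item[(b)] $x_\lambda:=U^{-1}L_\lambda U$ lies in $F_q$ for all $\lambda\in V$;
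\item[(c)] $U\in S_{(p)}[\W]_q$ for every prime $p$.
\end{itemize}
\end{proposition}

We postpone the proof and first deduce the existence of the products. Define a product on $\Fun(\W,F)_q$ by
$$\xi\star\eta:=U\big(U^{-1}\xi\cdot U^{-1}\eta\big).$$
It is commutative and associative, has unit $1$, and is bilinear over the constant functions. For $\lambda\in V$ we have $U^{-1}(\lambda)=U^{-1}L_\lambda(1)=x_\lambda U^{-1}(1)=x_\lambda$. Consequently
\begin{equation}\label{chev}
\lambda\star\eta=Ux_\lambda U^{-1}\eta=L_\lambda\eta .
\end{equation}
The elements of $\W$ act by ring automorphisms and are $S$-linear combinations of the $\p_u$. Expanding $U$ and $U^{-1}$, we therefore get
\begin{equation}\label{bidiff}
\xi\star\eta=\sum_{d\in\D}q^d\sum_{u,v\in\W}C^d_{u,v}\cdot\p_u\xi\cdot\p_v\eta .
\end{equation}
The inner sums are finite. Each $C^d_{u,v}\in F$ is homogeneous of degree $\ell(u)+\ell(v)-2|d|$, and by (c) it lies in $S_{(p)}$ for every $p$.

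\begin{proposition}\label{coeff}
All the coefficients $C^d_{u,v}$ belong to $S$.
\end{proposition}

\begin{proof}
By (\ref{chev}) and induction on the degree, every $f\in S$ is a $\bZ[q]$-linear combination of products $\lambda_1\star\cdots\star\lambda_k$ with $\lambda_j\in V$. Using (\ref{chev}) again, we find that $f\star f'\in S_q$ for all $f,f'\in S$. Fix $d$ and $f$, and apply Lemma \ref{KK} to the operator $f'\mapsto(f\star f')_d$. It shows that $\sum_uC^d_{u,v}\p_uf\in S_\bQ$ for each $v$. A second application gives $C^d_{u,v}\in S_\bQ$. A rational polynomial which lies in every $S_{(p)}$ has integer coefficients.
\end{proof}

\noindent{\it Proof of Theorem \ref{main} and of Theorem \ref{affine} (a).}
By Proposition \ref{coeff}, formula (\ref{bidiff}) sends homogeneous elements $\xi,\eta\in\bH$ to an element of $\bH_q$ of degree $\deg\xi+\deg\eta$, which is thus a polynomial in $q$. We reduce modulo the constants of positive degree and modulo $J$, where $q^c\in J$ in the affine case. The result is a product on $H^*(X)\otimes K$ with the properties (i)--(v), in which the divisors act by (\ref{L}).

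In the finite case, $(\sigma_i\star a)_d$ for $d\ne0$ vanishes unless $d=\alpha^\vee$ with $\alpha\in\Pi$, and then it equals $(d_i-m_id_0)D_\alpha a$. This gives (vii) and (viii). Only the simple roots contribute to a product of two divisors, so
$$\sigma_i\star\sigma_j=\sigma_i\sigma_j+\sum_{k=0}^r\langle\omega_i,\alpha_k^\vee\rangle\langle\omega_j,\alpha_k^\vee\rangle q_k .$$
The class $\sum b_{ij}\sigma_i\sigma_j$ comes from a $W$-invariant polynomial and is zero, so (vi) follows. Formula (\ref{L}) is the Chevalley formula of the ring of Mare and Mihalcea \cite[\S1.1]{Ma-Mi}. By Lemma \ref{unit}, the two products agree over $\bQ$.

In the affine case $\e_i$ acts by $M_i$. This gives (vii$'$) and $\e_i\star\e_j=\e_i\e_j+\delta_{ij}q_i$. For every $k$, the Leibniz rule yields
$$\p_k\Big(\sum_{i,j=0}^rb_{ij}\e_i\e_j\Big)=\sum_{j=0}^r\big(2b_{kj}-b_{kk}\langle\alpha_k,\alpha_j^\vee\rangle\big)\e_j=0 .$$
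A class of positive degree which is killed by all $\p_k$ is zero, and (vi$'$) follows.
\hfill$\square$

\medskip
It remains to prove Proposition \ref{diag}. We will have to divide by vectors $\lambda-w\lambda$, so the difficulty comes from the elements $w$ which act trivially on $V/pV$. The first of the next two lemmas shows that only involutions, at the prime $2$, can occur. The second one supplies the missing factor $2$.

In the affine case let $\|\ \|$ be the $\Wa$-invariant seminorm on the root lattice defined by $(\ |\ )$. We call $w\in\Wa$ {\it $d$-small} if
$$\|\Lambda_i-w\Lambda_i\|\le\sqrt2\,d_i\quad\text{for }0\le i\le r.$$
In the finite case we call every element $d$-small. A series $\sum q^dY^d\in F[\W]_q$ is {\it small} if the support of each $Y^d$ consists of $d$-small elements.

\begin{lemma}\label{small}
(a) The small series form a ring which contains all $L_\lambda$.

(b) Let $d\in\D$, and let $w\ne1$ be $d$-small and act trivially on $V/pV$. Then $p=2$, $w^2=1$, and $w$ acts nontrivially on $V/4V$.
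\end{lemma}

\begin{proof}
(a) Only the affine case needs an argument. The identity
$$\Lambda_i-uv\Lambda_i=(\Lambda_i-u\Lambda_i)+u(\Lambda_i-v\Lambda_i)$$
shows that the product of a $d$-small and a $d'$-small element is $(d+d')$-small. In the usual realization we have $\|\Lambda_i-v\Lambda_i\|^2=2(\Lambda_i|\Lambda_i-v\Lambda_i)$. This is a nondecreasing function of $v$ in the Bruhat order, because $\Lambda_i$ is dominant. So for $v\le s_\alpha$ we get
$$\|\Lambda_i-v\Lambda_i\|\le\|\Lambda_i-s_\alpha\Lambda_i\|=\langle\Lambda_i,\alpha^\vee\rangle\|\alpha\|\le\sqrt2\,\langle\Lambda_i,\alpha^\vee\rangle .$$
Thus the support of $D_\alpha$ consists of $\alpha^\vee$-small elements.

(b) We use Minkowski's lemma: an integer matrix of finite order which is congruent to the identity modulo some $m\geq3$ is the identity. Put $m=p$ if $p$ is odd and $m=4$ if $p=2$. Then $w^2$ acts trivially on $V/mV$. In the finite case this gives $w^2=1$.

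In the affine case $w^2$ acts trivially on $\bar V/m\bar V$, since $\hat V_0$ is a direct summand of $\hat V$. So its image in $W$ is trivial, that is, $w^2=t_\beta$. By (\ref{transl}) we have $t_\beta\omega_j=\omega_j-\langle\omega_j,\beta\rangle\delta$, and $\delta$ is primitive. Hence $\beta\in mQ^\vee$. Nonzero vectors of $Q^\vee$ have length at least $\sqrt2$, so either $\beta=0$ or $\|\beta\|\geq3\sqrt2$. Since $d\not\geq c$, there is an $i$ with $d_i<m_i$. As $w^2$ is $2d$-small, (\ref{transl}) gives
$$m_i\|\beta\|=\|\Lambda_i-w^2\Lambda_i\|\le2\sqrt2\,d_i<2\sqrt2\,m_i .$$
Therefore $\beta=0$, and again $w^2=1$.

In both cases Minkowski's lemma now shows that $w$ acts nontrivially on $V/mV$. This rules out odd $p$ and finishes the proof.
\end{proof}

Put $\cO=S_{(2)}$. Let $\I$ be the set of elements of order two in $\W$ which act trivially on $V/2V$, and hence on $\cO/2\cO$. It is stable under conjugation. It contains no reflection, because $\lambda-s_i\lambda=\alpha_i$ is primitive when $\langle\lambda,\alpha_i^\vee\rangle=1$. The rule $(fw)^*=(-1)^{\ell(w)}w^{-1}f$ defines an anti-involution of $\cO[\W]_q$, linear in the $q_i$. Set
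$$\E:=\{Y\in\cO[\W]_q\mid Y^*=Y,\ \text{and }Y_y\in2\cO_q\text{ for all }y\in\I\}.$$

\begin{lemma}\label{parity}
If $Y\in\E$ and $Z\in\cO[\W]_q$, then $Z^*YZ\in\E$. Moreover, $1$ and all $L_\lambda$ belong to $\E$.
\end{lemma}

\begin{proof}
We may work modulo a power of the ideal $(q_0,\ldots,q_r)$, so that all sums are finite. Clearly $Z^*YZ$ is fixed by $*$. Order the support of $Z$ in any way and let $R$ be the sum of $(Z_uu)^*Y(Z_vv)$ over the pairs in which $u$ precedes $v$. Then
$$Z^*YZ=\sum_u(Z_uu)^*Y(Z_uu)+R+R^*.$$
Let $y\in\I$. Its coefficient in $R+R^*$ is $R_y\pm y(R_y)$, which lies in $2\cO_q$. Its coefficient in $(Z_uu)^*Y(Z_uu)$ is $\pm u^{-1}\big(Z_uY_z\,z(Z_u)\big)$ with $z=uyu^{-1}\in\I$, and this lies in $2\cO_q$ too. The first assertion follows.

Obviously $1$ and the vectors $\lambda$ are in $\E$. So are the $\p_i$, since $\p_i^*=\p_i$ and $s_i\notin\I$. The word defining $D_\alpha$ is palindromic, so $D_\alpha=Z^*\p_{i_l}Z$ with $Z=\p_{i_{l-1}}\cdots\p_{i_1}$. Hence $D_\alpha\in\E$, and then $L_\lambda\in\E$.
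\end{proof}

\noindent{\it Proof of Proposition \ref{diag}.}
We construct $U$ by successive approximation. Let $k\geq1$. Assume that $U$ is small and homogeneous of degree $0$, that it satisfies (a) and (c), and that
\begin{equation}\label{approx}
U^{-1}L_\lambda U=x_\lambda+\sum_{d\in\D,\ |d|=k}q^d\sum_{w\ne1}E^d_{\lambda,w}\,w+(\text{terms of order }>k\text{ in }q),
\end{equation}
with $x_\lambda\in F_q$ the coefficient of the identity of $\W$. For $k=1$ we can take $U=1$. The inverse of $U$ is a geometric series. So the left hand side of (\ref{approx}) is small, by Lemma \ref{small} (a), and its coefficients lie in every $S_{(p)}$. The constant term of $x_\lambda$ is $\lambda$. From Lemma \ref{commute} we obtain
$$(\lambda-w\lambda)E^d_{\mu,w}=(\mu-w\mu)E^d_{\lambda,w}.$$
Since $w\neq1$ acts nontrivially on $V$, there is a unique $e^d_w\in F$ such that
\begin{equation}\label{edw}
E^d_{\lambda,w}=(\lambda-w\lambda)\,e^d_w\quad\text{for all }\lambda\in V.
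\end{equation}
For each $d$, only finitely many $e^d_w$ are nonzero, and the corresponding $w$ are $d$-small.

\smallskip
\noindent{\it Claim.} We have $e^d_w\in S_{(p)}$ for every prime $p$.

We may assume that $e^d_w\ne0$. If $w$ acts nontrivially on $V/pV$, then some $\lambda-w\lambda$ is a unit of $S_{(p)}$, and the claim follows from (\ref{edw}). Otherwise Lemma \ref{small} (b) shows that $p=2$, that $w\in\I$, and that some $\lambda-w\lambda$ is twice a unit of $\cO$. It then suffices to prove that $E^d_{\lambda,w}\in2\cO$.

By Lemma \ref{parity}, the elements $\Theta:=U^*U$ and $U^*L_\lambda U=\Theta\cdot U^{-1}L_\lambda U$ both lie in $\E$. The constant term of $\Theta$ is $1$. So by (\ref{approx}), the coefficient of $w$ in $U^*L_\lambda U$ is
$$\Theta_w\,w(x_\lambda)+\sum_{|d|=k}q^dE^d_{\lambda,w}$$
up to terms of order greater than $k$. This coefficient lies in $2\cO_q$, and so does $\Theta_w$, while $x_\lambda\in\cO_q$. Hence $E^d_{\lambda,w}\in2\cO$, as required.

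\smallskip
Now put
$$Y=\sum_{|d|=k}q^d\sum_{w\ne1}e^d_w\,(w-1)$$
and replace $U$ by $U(1-Y)$. The new element is small and homogeneous of degree $0$. It satisfies (a) because $Y(1)=0$, and (c) by the Claim. Up to terms of order greater than $k$, the replacement subtracts $[\lambda,Y]$ from (\ref{approx}). By (\ref{edw}) this cancels the middle sum, so the assumption holds with $k+1$ in place of $k$. The approximations converge to an element with the properties (a), (b) and (c).
\hfill$\square$

\section{The other solutions and the Frobenius property}\label{frob}

We need a bound on the degrees of the generators of $H^*(G/B)$. For a prime $p$, the quotient of $H^*(G/B;\bZ/p)$ by the ideal generated by the divisors is the mod $p$ Chow ring of $G$. It is generated in degrees at most $e$, where $e$ is the last row of the table in Section \ref{unique}; see Kac \cite[Theorem 3 and Table 2]{Ka2}, and also \cite{Ka-Na} for the types $E_6$, $E_7$, $E_8$. This holds for all $p$, and $e<2h^\vee$. Therefore the ring $H^*(G/B)$ is generated by the classes of degree less than $2h^\vee$.

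\medskip
\noindent{\it Proof of Theorem \ref{class}.}
(a) We saw in Section \ref{unique} that each $\star_g$ satisfies (i)--(vii), and that $\star_g$ determines $g$. Let $\star'$ be any product on $H^*(G/B)\otimes K$ with these properties. By Proposition \ref{gauge}, $\star'=\star_g$ for some $g\in\Gamma_\bQ$. Thus $g$ is an isomorphism of algebras from $\star'$ to $\star$, defined over $\bQ$, which fixes all classes of degree less than $2h^\vee$. By Lemma \ref{unit}, these classes generate $H^*(G/B)\otimes K$ as a $K$-algebra for either product. So $g$ preserves $H^*(G/B)\otimes K$, which means that $g\in\Gamma$.

(b) The group $\Gamma$ is trivial exactly when $q^c\in J$ or $N<2h^\vee$. By the table, this inequality holds for the listed types and no others.

(c) A commutative product with unit $1$ has the Frobenius property if and only if the product of $a$ and $b$ pairs with $1$ to give $(a,b)$, for all $a$ and $b$. The product $\star$ has this property by \cite[\S1.1]{Ma-Mi}. The maps $g_k$ lower degrees, so neither $g$ nor $g^{-1}$ changes the coefficient of the top class $\sigma_{w_0}$. Hence
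$$(a\star_gb,1)=(ga\star gb,1)=(ga,gb),$$
and the first assertion follows.

Assume now that $q^c\notin J$ and $N\geq2h^\vee$. Choose $v\in W$ of length $N-2h^\vee$. Let $g$ send $\sigma_{w_0}$ to $\sigma_{w_0}+q^c\sigma_v$ and fix the other Schubert classes. Then $(\sigma_{w_0},\sigma_{w_0v})=0$, whereas $(g\sigma_{w_0},g\sigma_{w_0v})$ equals $q^c$ if $v\neq1$ and $2q^c$ if $v=1$.
\hfill$\square$

\section{The obstruction on the affine flag manifold}\label{obstr}

We show that a quantum product would produce a power series solution of the periodic Toda equation, and that this equation has no such solution beyond the order $q^c$. The passage from the product to the equation is the argument of Givental and Kim; see \cite{Ki}, and \cite{Ma1} for the affine setting. Braverman \cite{Br} obtains a solution of a related equation by working equivariantly.

\medskip
\noindent{\it Proof of Theorem \ref{affine} (b).}
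Assume that $q^c\notin J$ and that there is a quantum product with complex coefficients. After enlarging $J$, we may suppose that $q^d\notin J$ exactly when $0\le d\le c$. Put $H=H^*(\Fl;\bC)$, and let $H^\vee$ be the space of linear forms on $H$ which vanish in all large degrees. We regard the elements of $H^\vee\otimes K$ as $K$-linear forms on $H\otimes K$.

Let $A_i$ be the operator $\e_i\star$, and let $\tau_i=q_i\,\p/\p q_i$. Condition (vii$'$) says that $\tau_iA_j=\tau_jA_i$, and the $A_i$ commute with each other. Therefore the operators
$$\nabla_i\phi:=\tau_i\phi-\phi\circ A_i,\qquad0\le i\le r,$$
on $H^\vee\otimes K$ commute.

\smallskip
\noindent{\it Claim.} There is a $\phi=\sum q^d\phi_d$ with $\phi_0(1)=1$ and $\nabla_i\phi=0$ for all $i$.

Begin with $\phi=\phi_0$, the projection of $H$ on $H^0$. Then $\nabla_i\phi$ has no constant term. Suppose that no $\nabla_i\phi$ has terms of order less than $k$, where $k\geq1$. Fix $d\le c$ with $|d|=k$, and let $\psi_i$ be the coefficient of $q^d$ in $\nabla_i\phi$. Define commuting operators on $H^\vee$ by $T_i\psi=d_i\psi-\psi\circ\e_i$. The identity $\nabla_j\nabla_i\phi=\nabla_i\nabla_j\phi$ gives $T_j\psi_i=T_i\psi_j$. Choose $j$ with $d_j\ne0$. The map $\psi\mapsto\psi\circ\e_j$ is locally nilpotent on $H^\vee$, so $T_j$ is invertible. Subtracting $q^dT_j^{-1}\psi_j$ from $\phi$ removes the term $q^d\psi_i$ from every $\nabla_i\phi$, and otherwise changes only terms of higher order. The claim follows by induction.

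\smallskip
Put $f=\phi(1)=\sum f_dq^d$, so that $f_0=1$. By Lemma \ref{unit} and the Claim, $\tau_jf=\phi(\e_j)$ and $\tau_i\tau_jf=\phi(\e_i\star\e_j)$. Condition (vi$'$) now gives $\sum b_{ij}\tau_i\tau_jf=\big(\sum b_{ii}q_i\big)f$, that is,
\begin{equation}\label{toda}
(d|d)\,f_d=\sum_{i:\ d_i>0}b_{ii}\,f_{d-\alpha_i^\vee},\qquad0\le d\le c .
\end{equation}
If $d$ is different from $0$ and $c$, then $(d|d)>0$. By induction, $f_d$ is a positive rational number for every $d\ne c$. For $d=c$ the right hand side of (\ref{toda}) is therefore positive, while the left hand side is zero. This is a contradiction.
\hfill$\square$

\section{Two examples}

Take first $G=SL_2(\bC)$ and $J=0$. On $G/B$ the product of Theorem \ref{main} is given by $\sigma_1\star\sigma_1=q_0+q_1$. On $\Fl$ the Chevalley operators are $M_i=\e_i+q_i\p_i$ for $i=0,1$, and their commutator is $q_0q_1[\p_0,\p_1]$. The recursion (\ref{toda}) gives $f_{(1,0)}=f_{(0,1)}=1$, and at $c=(1,1)$ it reads $0=4$. So no other choice of the operators gives a quantum product in which $q_0q_1\neq0$.

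Take next $G=SL_5(\bC)$ and $J=0$. This is the first case of type $A$ in which the seven conditions of \cite{Ma3} fail to determine the product over the polynomial ring. Here $N=2h^\vee=10$, so $\Gamma\simeq\bZ$. The element $g$ attached to $k\in\bZ$ sends $\sigma_{w_0}$ to $\sigma_{w_0}+k\,q_0q_1q_2q_3q_4$ and fixes the other Schubert classes. For $v\ne1,w_0$ we get
$$\sigma_v\star_g\sigma_{w_0v}=\sigma_v\star\sigma_{w_0v}-k\,q_0q_1q_2q_3q_4 .$$
By Theorem \ref{class}, these are all the products on $H^*(F_5)\otimes\bZ[q_0,\ldots,q_4]$ with the properties (i)--(vii). They all reduce to the product of \cite{Ma3} modulo $q_0q_1q_2q_3q_4$. Since $(g\sigma_{w_0},g\sigma_{w_0})=2k\,q_0q_1q_2q_3q_4$, only the one with $k=0$ has the Frobenius property.

\end{document}
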